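\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Settling two problems on the shapes of the curves in Venn diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1975, Gr\"unbaum raised the problem of which polygons can serve as the curves of a Venn diagram.
We show that the smallest~$k$ for which $n$ polygons with $k$ sides, not necessarily convex, form a Venn diagram is $(\sqrt2+o(1))2^{n/2}/n$.
For simple Venn diagrams we determine this number up to a factor of~$2+o(1)$.

We also answer a question of Chow and Ruskey, who asked whether Venn diagrams made of $n$ congruent polyominoes exist for $n\geq 6$.
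They always do, and translates of one polyomino suffice.
Moreover, for every~$n$ we construct a simple Venn diagram from $n$ congruent convex polygons.
\end{abstract}

\maketitle

\section{Introduction}

The familiar Venn diagram for three sets consists of three equal circles, so its curves are both uncomplicated and all alike.
This paper asks how much of these two features survives when the number of sets grows.
An \defi{$n$-Venn diagram} is a family of $n$ simple closed curves in the plane, with finitely many intersection points, such that for each subset of the curves, the points inside these curves and outside all others form exactly one region.
It is \defi{simple} if no point lies on three curves.
Ruskey and Weston~\cite{RW} survey the subject.
Throughout, a polygon has no self-intersections, but it need not be convex.

\subsection{Gr\"unbaum's polygon problem}

Gr\"unbaum~\cite{G75} began the study of Venn diagrams made of polygons with few sides.

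\begin{problem}
\label{prob:sides}
What is the smallest number $k(n)$ such that there is an $n$-Venn diagram whose curves are polygons with at most $k(n)$ sides?
\end{problem}

Triangles suffice for $n\leq 6$.
Gr\"unbaum~\cite{G92} drew a 7-Venn diagram with non-convex pentagons, and Carroll, Ruskey and Weston~\cite{CRW} showed that $k(7)=4$.
The 2001 edition of the survey~\cite{RW} asks whether $k(8)=4$.
For $n\geq 8$, the upper bound recorded in~\cite{CRW} is $2^{n-2}$, from a construction of Gr\"unbaum with convex polygons.
Convexity is expensive, as a simple diagram of convex $k$-gons needs $k\geq (2^n-2-n)/(n(n-2))$~\cite{CRW}.

Without convexity, counting gives much less.
If the polygons have $N$ sides in total, then the lines through these sides cut the plane into at most $1+N+\binom N2\leq (N+1)^2/2$ parts.
Every region contains one of them, and hence
\begin{equation}
\label{eq:lower}
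k(n)\geq \big(\sqrt2\cdot 2^{n/2}-1\big)/n.
\end{equation}
To come close to this bound, almost every two sides in the diagram must cross, and yet no combination of inside and outside may occur twice.
We show that this is possible, which solves Problem~\ref{prob:sides} asymptotically.

\begin{theorem}
\label{thm:sides}
We have $k(n)=(\sqrt2+o(1))2^{n/2}/n$.
\end{theorem}

The diagrams in the proof are not simple.
Insisting on simplicity costs at most a factor of~$2+o(1)$.

\begin{theorem}
\label{thm:simple}
There are simple $n$-Venn diagrams whose curves are polygons with at most $(2+o(1))2^{n/2}/n$ sides for even~$n$, and at most $(2\sqrt2+o(1))2^{n/2}/n$ sides for odd~$n$.
\end{theorem}

\subsection{Chow and Ruskey's problem}

Diagrams with congruent curves are known for $n\leq 6$~\cite{G92,RW}.
Further examples come from rotationally symmetric diagrams, which can exist only for prime~$n$~\cite{H}.
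Griggs, Killian and Savage~\cite{GKS} constructed them for all primes, and simple ones have been found for the primes up to~23~\cite{MR,D}.
We know of no earlier construction with congruent curves that works for all~$n$.

Chow and Ruskey~\cite{CR} studied \defi{$n$-polyVenns}.
In these diagrams every curve is the boundary of a polyomino in a common grid, and different curves may share edges.
They gave examples with congruent polyominoes for $n\leq 5$, and their list of open problems starts with the following one.

\begin{problem}[\cite{CR}]
\label{prob:poly}
Do $n$-polyVenns with congruent polyominoes exist for $n\geq 6$?
\end{problem}

Rotational symmetry is of no use here, as a polyomino has at most eight orientations.
It turns out that one orientation is enough.

\begin{theorem}
\label{thm:translates}
For every $n\geq 4$ there is an $n$-Venn diagram whose curves are translates of one polygon, and there is an $n$-polyVenn made of translates of one polyomino.
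\end{theorem}

If arbitrary rotations are allowed, we obtain simplicity and convexity as well.

\begin{theorem}
\label{thm:convex}
For every $n\geq 2$ there is a simple $n$-Venn diagram whose curves are congruent convex polygons.
\end{theorem}

\subsection{Gluing along ladders}

Our starting point is the disproof of Winkler's conjecture by Brenner, Kleist, M\"utze, Rieck and Verciani~\cite{BKMRV}.
They slit two diagrams open along a \defi{ladder}, a corridor that every curve passes once, reconnect the curves across the slit, and run a new curve along the seam.
Everything away from the seam survives, so a prescribed substructure can be kept while the diagram grows around it.
Their substructure is an obstacle to Hamiltonicity.
Ours is a system of long straight sides in Theorem~\ref{thm:sides}, and an arrangement of unit circles in Theorem~\ref{thm:translates}.
We adapt the gluing so that the two parts may be different and may miss some regions (Lemmas~\ref{lem:strips} and~\ref{lem:tiles}).

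Related doubling constructions appear in~\cite{ACFKL,BGMV}.
The reflected strips below are a polygonal form of the diagrams of Smith and Edwards~\cite{E}.
Grids whose rows and columns follow Gray codes go back to Karnaugh~\cite{K}, and convex drawings of wire diagrams are due to Bultena, Gr\"unbaum and Ruskey~\cite{BGR}.

\section{Proof of Theorem~\ref{thm:simple}}
\label{sec:strips}

We refer to the names of the curves as \defi{colors}.
A \defi{picture} is a family of colored polygonal curves in a plane domain, with finitely many intersection points, whose regions are \defi{labeled} by bitstrings so that crossing a curve of color~$c$ flips bit~$c$.
We write $x+c$ for the label~$x$ with bit~$c$ flipped, and $\ol x$ for the complement of~$x$.
A picture is \defi{faithful} if no two regions have the same label.

A \defi{$d$-strip} consists of the graphs of $d$ continuous piecewise linear functions on an interval~$I$, called \defi{wires}, subject to two conditions.
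First, the wires and the \defi{axis} $I\times\{0\}$ meet only in proper crossings of two of them, none at the ends of~$I$, and no wire has a corner on the axis.
Second, for each of the $2^d$ ways of being above or below each wire, the corresponding set has a nonempty connected intersection with the axis, with the closed upper half of $I\times\mathbb R$, and with the closed lower half.
The \defi{left order} and the \defi{right order} list the wires from top to bottom at the two ends of~$I$, with the symbol~$|$ for the axis.

\begin{lemma}
\label{lem:strips}
Let $W$ and $W'$ be $d$-strips such that the right order of~$W$ is the left order of~$W'$.
Place $W'$ to the right of~$W$, join corresponding wires by segments, and add a sufficiently steep straight wire through the gap.
The result is a $(d+1)$-strip.
The new wire may descend from first to last place, or ascend from last to first place.
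If $W'$ is the mirror image of~$W$, then no gap and no joining segments are needed.
\end{lemma}

\begin{proof}
There are no crossings in the gap, or near the mirror line.
The new wire crosses the axis and each old wire there exactly once, and nowhere else.
Up to a deformation that preserves the axis, we see $W$ on one side of it and $W'$ on the other.
The new bit distinguishes the two sides.
\end{proof}

Induction with mirror images gives \defi{standard strips}: for every order, and every wire~$c$ that comes first or last in it, there is a $d$-strip with this left order whose right order is obtained by moving $c$ to the other end.
It has $2^d-1$ sides in total, and each of them crosses the axis once.
If all wires start above the axis, we speak of the \defi{reflected strip}.
On $I=[0,2^d]$, its wire of \defi{level}~$j\in\{0,\dots,d-1\}$ changes sign exactly at the odd multiples of~$2^j$.
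The labels along its axis form the binary reflected Gray code.

In a standard strip, one wire has half of all sides.
The next lemma distributes them evenly.

\begin{lemma}
\label{lem:balanced}
There is a $d$-strip in which every wire starts above the axis and has at most $(1+o(1))2^d/d$ sides.
\end{lemma}

\begin{proof}
We first construct, for $p\geq 3$, a $p$-strip with at most $2^p+p^2$ sides whose left and right orders are
\[ (1,\dots,p,|)\ \to\ (2,\dots,p-2,|,p-1,p,1). \]
For $p=3$ we glue the standard strips $(2,3,|)\to(3,|,2)\to(|,2,3)$.
For $p>3$ we glue the strips
\[ (2,\dots,p,|)\ \to\ (3,\dots,p-2,|,p-1,p,2)\ \to\ (2,\dots,p-2,|,p-1,p), \]
of which the first exists by induction and the second is standard.
In both cases the new wire~1 descends.

Three further standard strips move $1$, $p$ and $p-1$ to the front, which gives the order $(p-1,p,1,\dots,p-2,|)$.
Together, the four strips shift the wires cyclically by two places.
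We repeat them indefinitely, renaming the wires.
If $p$ is odd, then in $p$ repetitions each wire takes each role once, so it receives at most $4(2^p+p^2)$ sides.

Choose $r$ with $d^2\leq 2^r<4d^2$ such that $p:=d-r$ is odd, and take the first $2^r$ strips.
Glue them in consecutive pairs, with the new wire alternately descending and ascending, so that the orders of consecutive strips still match.
After $r$ such rounds a single $d$-strip remains.
Each new wire has at most $2^r$ sides, and each old wire has at most $(2^r/(4p)+1)\cdot4(2^p+p^2)+2^r=(1+o(1))2^d/d$.
\end{proof}

The \defi{product} of two strips $W$ and~$W'$ is the following cross-shaped picture.
In a rectangle, draw a vertical segment for every zero of a wire of~$W$, and a horizontal segment for every zero of a wire of~$W'$.
Attach the upper and lower half of~$W$ at the top and bottom, and the upper and lower half of~$W'$ at the right and left, each cut off beyond all wires.
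Every color now forms a single arc.
The \defi{cells} of the rectangle carry every label exactly once, and each region of a half is attached to exactly one cell.
So the product is faithful and contains all labels.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $d:=\lceil n/2\rceil$.
Obtain $W$ by gluing a $(d-1)$-strip from Lemma~\ref{lem:balanced} to its mirror image, and draw the new wire~$e$ as the mirror line itself.
Obtain an $(n-d)$-strip~$W'$ with new wire~$e'$ in the same way, and form the product.

All wires of~$W$ except~$e$ have both ends in the upper half, in the same order.
Close them by nested arcs that pass above this half, and extend $e$ to a full line.
This only prolongs the regions at the two ends of the half as far as~$e$.
Do the same for~$W'$.
Outside the picture, $e$ and $e'$ leave four quadrants, each attached to a corner cell.
Closing $e$ and~$e'$ so that they cross once more yields a simple $n$-Venn diagram.

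It remains to remove the corners that arose from cutting the strips in half.
Let both strips be defined on $[-1,1]$, multiply their wires by a large constant, and overlay the uncut strips at a right angle.
In the square $[-1,1]^2$ the wires are almost vertical or almost horizontal segments, and outside we see deformed copies of the four halves.
This is the same picture as the product.
Each curve now has at most $(1+o(1))2^d/d$ sides, as claimed.
\end{proof}

\section{Proof of Theorem~\ref{thm:sides}}

In a product, only half of the pairs of sides cross.
We will use $K$ bundles of parallel sides instead of two, with $K$ large.
We first construct a faithful picture that contains these bundles and almost all labels, and then we supply the missing labels by gluing.
We begin with the tools for the second step.

\subsection{Tiles}
\label{sec:tiles}

A \defi{tile} is a faithful picture in a rectangle or a cross, in which every color that occurs forms one arc between two boundary points, all these points being distinct.
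Two regions on the boundary are \defi{poles} if their labels differ in all colors that occur.
We identify regions with their labels.
The poles $s,t$ divide the boundary into two \defi{flanks}, and each flank contains one end of every arc.
We count the poles as lying on both flanks.
By prolonging each arc with $O(1)$ segments, we may assume that the tile is a rectangle with $s$ at the bottom, $t$ at the top, and the flanks on the left and right.

Consider the product of two reflected strips.
We write its labels as pairs $(x,y)$, with $(0,0)$ at the bottom left cell and $(e,e')$ at the top right cell, where $e$ and $e'$ are the unit vectors of the highest levels.
The regions
\begin{equation}
\label{eq:poles}
o:=(\ol e,e')\quad\text{and}\quad \ol o=(e,\ol{e'})
\end{equation}
reach the boundary at the start of the two upper halves, just below the highest wire.
So the product is a tile with poles $o,\ol o$.
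One flank meets the regions of the two corner cells of the bottom row.
If the first strip has at least two wires, then the other flank meets the regions of the last two cells of the top row.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.2]
\draw[fill=black!8] (0,0) rectangle (1.5,1.6); \node at (.75,.8) {$T$};
\draw[fill=black!8] (3,.7) rectangle (4.5,1.6); \node at (3.75,1.15) {$T'$};
\foreach \y in {.85,1.1,1.4} \draw (1.5,\y)--(2.25,1.1)--(3,\y);
\foreach \y in {.12,.27} \draw (1.5,\y)--(4.7,\y);
\draw[red,thick] (-.2,1.85)--(1.8,1.85)--(2.25,1.1)--(2.7,.52)--(4.7,.52);
\node[red] at (-.35,1.85) {$c$}; \node at (1.75,.55) {$r$};
\node at (2.25,-.4) {(a)};
\end{tikzpicture}\hspace{15mm}
\begin{tikzpicture}[scale=.62]
\fill[black!8] (0,0) rectangle (3,3);
\foreach \u in {1,2} {\draw[red,thick] (\u,-.7)--(\u,3.6); \draw[blue,thick] (-.7,\u)--(3.6,\u);}
\foreach \u in {.25,.5,.75,1.25,1.5,1.75,2.25,2.5,2.75} \draw (\u,-.7)--(\u,\u)--(-.7,\u);
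\node at (1.5,-1.3) {(b)};
\end{tikzpicture}
\caption{(a) Gluing two tiles. (b) An exchange of colors at a turn of a bundle.}
\label{fig:ops}
\end{figure}

\begin{lemma}
\label{lem:tiles}
Let $T$ be a tile with poles $s,t$, let $r$ be on its right flank, and let $c$ be a color that does not occur in~$T$.
Let $T'$ be a tile with poles $r+c,t+c$.
Then there is a tile with poles $s,t+c$ whose labels are those of $T$ and~$T'$, and which has $O(n)$ more sides than $T$ and~$T'$ together.
Its left flank contains the left flank of~$T$, and its right flank contains $r$ and the right flank of~$T'$.
\end{lemma}

\begin{proof}
See Figure~\ref{fig:ops}~(a).
The colors of~$T'$ are those of the arcs that end above~$r$ on the right flank of~$T$.
Place $T'$ to the right of~$T$, and join these arcs to those of~$T'$ through one common point.
Continue the other arcs of~$T$ below~$T'$.
The new arc~$c$ runs above~$T$, through the common point, and then directly below~$T'$.
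Every region is a prolongation of exactly one region of $T$ or~$T'$, and bit~$c$ tells these cases apart.
\end{proof}

A \defi{decision tree} on a subcube~$C$ of labels splits $C$ recursively into halves, each time by querying one bit.
Its nodes are subcubes.
If antipodal labels $s,t$ of~$C$ are given, then their projections to a node are its \defi{lower} and \defi{upper pole}.

\begin{lemma}
\label{lem:holes}
Let $s,t$ be antipodal in a subcube~$C$, and let $F\subseteq C$.
Suppose that for every leaf~$D$ of some decision tree on~$C$, the set $D\setminus F$ is empty or a subcube of codimension~$2$ in~$D$ that contains neither pole of~$D$.
Then there is a tile with poles $s,t$, label set~$F$, and $\sum_D O(\sqrt{|D|}+n)$ sides.
The lower pole of every node containing~$t$ is on its right flank.
If the leaf containing~$s$ is a subset of~$F$, then any one label of this leaf can be prescribed to lie on the left flank.
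The same holds for $t$ and the right flank.
\end{lemma}

\begin{proof}
For a leaf $D\subseteq F$ of dimension $d\geq 2$, take the product of reflected strips with $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$ wires.
It has $O(2^{d/2})$ sides.
For $d\leq1$ take $d$ segments.
The labels on a flank form a shortest path between the poles.
So an automorphism of~$D$ gives the tile the required poles and puts any one label on a chosen flank.

Next, let $D$ be a leaf with poles $s',t'$ and $D\setminus F=\{x\in D: x_i=s'_i,\ x_j=t'_j\}$.
Then $D\cap F$ is the union of the subcubes $\{x_j=s'_j\}$ and $\{x_i=t'_i,\ x_j=t'_j\}$.
Glue tiles for them by Lemma~\ref{lem:tiles}, with $r=s'+i$ and $c=j$.

At an inner node, glue the tiles of the two children, taking for~$r$ the lower pole of the node.
The claims about the flanks follow from Lemma~\ref{lem:tiles}.
\end{proof}

\subsection{The board}

Fix an integer $a\geq 2$ and let $n$ be large.
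From now on, implicit constants may depend on~$a$.
Choose $q\in\{2^{2a},2^{2a+1}\}$ such that $n-\log_2q$ is even, and let $K$ be minimal with $\binom K2\geq q$.
Write $\binom K2-q=3i+j\leq K-2$ with $0\le j\leq 2$.
We fix $K$ lines that include $i$ parallel triples and $j$ parallel pairs and are otherwise in general position.
They have exactly $q$ crossings.
Put
\[ b:=\Big\lceil\frac{n-\log_2q}{4K+2}\Big\rceil,\qquad m:=4Kb,\qquad \lambda:=\frac{n-\log_2q-m}{2}, \]
so that $b-O(1)\leq\lambda\leq b$.
We call $m$ of the colors \defi{inner}, and divide them into $4K$ \defi{groups} of size~$b$.
Each of the $K$ lines receives four groups of its own, its \defi{fine} groups.

The other $2\lambda+\log_2q$ colors are \defi{outer}.
We draw them as the product of two reflected strips with $\lambda+a$ and $\lambda+\log_2q-a$ wires.
Let $\mu$ be a constant, chosen in Section~\ref{sec:routes}.
For the label~$x$ of a column of cells, let $z(x)$ consist of its bits of levels $\mu,\dots,\lambda-2$.
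We have $z(x)=0$ exactly for the first $2^\mu$ and the last $2^\mu$ columns in each period of~$2^\lambda$.
We give each of these columns width~1.
The other columns form $2^a$ intervals of
\[ L:=2^\lambda-2^{\mu+1} \]
consecutive columns, and we squeeze each interval evenly into one \defi{thick} column of width~1.
Rows are treated in the same way.

This gives a \defi{board} of $O(1)$ unit \defi{squares}, each consisting of $1$, $L$ or $L^2$ cells.
The $q$ squares with $L^2$ cells are the \defi{blocks}.
A cell $(x,y)$ lies outside the blocks if and only if $z(x)=0$ or $z(y)=0$.
Different cells have different outer bits, so when we add the inner colors, we only need to check faithfulness within each cell.

\subsection{The bundles}

Each of the $K$ lines is represented by a path of squares, its \defi{bundle}.
The bundles cross in the same pattern as the lines, and they do so in the $q$ blocks.
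We first describe what is drawn in them, and place them on the board in Section~\ref{sec:routes}.

Put $h:=(2K-4)b$ and $M:=L2^h$.
Across each bundle we use a coordinate $u\in[0,M]$.
A \defi{thread} is a piece of a curve $u=\text{const}$, which is straight where the bundle is straight and L-shaped where it turns.
Take the strip from Lemma~\ref{lem:balanced} on the $4b$ fine colors, scale it to $[0,1]$, and extend it to $[0,M]$ by repeated reflection.
For every zero of a wire we draw a \defi{fine thread} of that color along the entire bundle.

In addition, at each place the bundle carries a list of \defi{coarse} colors.
It is made up of $2K-3$ groups that are not fine for this bundle, which occupy the levels $0,\dots,h+b-1$.
The color of level~$j$ has threads at the odd multiples of~$2^j$ in $(0,M)$.
The group on the levels $h,\dots,h+b-1$ is the \defi{top group}.
As $M\leq 2^{h+b}$, the coarse bits determine $\lfloor u\rfloor$, and the fine bits then determine the lane between two consecutive threads.
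So the lanes have distinct labels.

\subsubsection{Blocks}
For each block, divide the $4K$ groups into two halves, one for each of its two bundles, containing the fine groups of that bundle.
An \defi{arm} of the block is the part of a bundle between the block and the next turn.
In the block and its arms, each bundle uses the other $2K-4$ groups of its half on the levels below~$h$.
It has no top group there.
Instead, the $L-1$ outer segments of the thick row or column lie exactly at the multiples of~$2^h$.
Hence every cell of a block contains each of the $2^m$ inner labels exactly once.

\subsubsection{Exchanges}
The coarse colors change at turns; see Figure~\ref{fig:ops}~(b).
Let $u_1,u_2$ be the coordinates of the two adjacent straight pieces, extended linearly over the turning square.
There we have $u=\max(u_1,u_2)$ or $u=\min(u_1,u_2)$.
In a \defi{$j$-exchange}, the two pieces have the same colors on the levels below~$j$, and disjoint sets of colors on the other levels.
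The fine threads and the threads of level below~$j$ follow the turn.
The other threads of both pieces cross the square without turning, and go on a little beyond it.
They cut the square into boxes, which are distinguished by the bits of their colors.
On each box, $u$ ranges over one interval between consecutive multiples of~$2^j$, and each lane of that interval meets the box in one connected piece.
So the picture in the square is faithful.

Every arm ends in an $h$-exchange.
The outer segments play the role of one family of threads, and simply continue across the board.
The other family belongs to a top group, which we take from the other half of the groups.

Between the arms of two consecutive blocks, we pass from one list to the other by a positive number of $0$-exchanges.
This is possible with $O(1)$ of them.
Indeed, there are $4K-4$ available groups, so for any two sets of $2K-3$ groups that differ in at most one group, there is a third such set disjoint from both.

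\subsubsection{Caps}
Orient each bundle.
Wherever a family of inner threads ends, the next square is a \defi{cap}.
It contains the upper half of a strip at a forward end, and the lower half at a backward end.
Behind an exchange we use the reflected strip of the colors concerned, scaled so that its zeros match the threads.
At the two ends of the bundle we use the strip that arises from the fine strip by repeated gluing to the mirror image, with the coarse colors as descending wires, and we use the same vertical scale at both ends.

In each case we cut the strip just before $u=M$, after all earlier zeros and crossings, and continue the wires horizontally to $u=M$.
A region of a half strip is connected and meets vertical lines in intervals, so its part before the cut is connected or empty.
Hence caps are faithful.
A cap contains the labels along its axis and at most $n+1$ further labels, which occur at the cut.

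A \defi{run} of a group is a stretch of its threads from one cap to the next.
A wire has the same signs in both caps of a run.
So in each run, every color of the group forms a single arc, whose two ends lie on the sides $u=0$ and $u=M$ of these caps.
By our choices in blocks and exchanges, different runs of the same group are disjoint.

\subsection{Connecting the arcs}
\label{sec:routes}

We now join the arcs of each inner color into one arc.
The \defi{type} of a color records its group and, for each run, the caps that contain the ends of its arc.
Only $O(1)$ types are conceivable.
The two corner squares of the bottom row are \defi{entrances}, and the last two squares of the top row are \defi{exits}.
We assign each entrance and each exit to half of the groups.

The layout is fixed by a drawing of paths with horizontal and vertical segments, which depends only on~$q$.
Shorten the $K$ lines to segments that contain all crossings in their interiors.
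Deform this drawing so that the crossings form a $2^a\times(q/2^a)$ array and the segments become paths with enough turns for all exchanges.
Add the short prolongations that lead to the caps, and at each cap a short crossbar, whose halves stand for the sides $u=0$ and $u=M$.
Enclose everything in a rectangle, with four short stubs for the entrances and exits.

For a fixed group, its runs with their crossbars form a forest, together with the stubs.
A forest in which each tree has at most one boundary point does not separate the rectangle.
So for each conceivable type we can draw disjoint paths that avoid this forest, one after the other: from the entrance to one end of the first arc, from its other end to the second arc, and so on, and finally to the exit.
These paths form the \defi{route} of the type.

We let different routes leave a crossbar or stub at different points.
Otherwise we put them in general position, so that they meet other paths only in proper crossings of two paths.
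We may also assume that the horizontal and vertical lines through the array contain no turns, endpoints, branchings or crossings, except on the arms.
For a sufficiently large constant~$\mu$, a monotone change of both coordinates takes the array to the centers of the blocks, and all paths to paths through centers of squares.
We do this so that bundles and caps have room around them, and so that the border squares of the thick rows and columns stay empty.

Each inner color now follows the route of its type, with one straight chord in every square.
It crosses the sides of the squares at a fixed offset of its own, except at a cap, where it meets the end of its arc.
In an entrance or exit, the arcs continue disjointly to the boundary of the cross, within the outer region containing that square.
Call the resulting picture~$T_0$.

\begin{lemma}
\label{lem:main}
The picture~$T_0$ is a tile in which all $n$ colors occur, and it has the following properties.
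\begin{enumerate}
\item[(i)] The regions $o$ and $\ol o$ from~\eqref{eq:poles} contain no inner curves, and their full labels $\alpha,\ol\alpha$ are poles.
\item[(ii)] Every cell of a block contains all inner labels.
\item[(iii)] All cells of any other square~$\sigma$ contain the same set~$U_\sigma$ of inner labels, and membership in~$U_\sigma$ is decided by a decision tree with $n^{O(1)}$ leaves.
\item[(iv)] There is an inner label~$p$ such that each~$U_\sigma$ lies in a subcube of codimension~$2$ that contains neither $p$ nor~$\ol p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chords in a square have distinct colors, which differ from the colors of any threads in that square.
Such threads are straight, so each region is the intersection of a lane with half-planes determined by its label.
Together with the earlier checks, this shows that $T_0$ is faithful.
Every color forms one arc by construction.

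The cells of $o$ and $\ol o$ lie in border squares of a thick column and a thick row, so they are empty.
By Section~\ref{sec:tiles}, the entrances lead to one flank and the exits to the other.
Hence every inner arc separates $o$ from~$\ol o$, which proves~(i).
We have already seen~(ii).

In a square with $L$ cells, chords and transversal bundles meet all cells alike.
In an arm, and in the exchange at its end, each cell sees a full interval of length~$2^h$, and thus all labels on the fine colors and the levels below~$h$.
In the exchange, each of them is combined with the same $L$ labels of the top group.
So $U_\sigma$ is well defined.
It is a product of $O(1)$ factors, together with at most $n+1$ further labels in a cap.
Up to flipping bits, each factor is a subcube, an initial segment of the reflected Gray code, or a set of $O(n^2)$ labels formed by chords.
An initial segment has a decision tree with at most $n+1$ leaves, which queries the levels in descending order.
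This proves~(iii).

At most $4+2(2K-3)=4K-2$ groups occur in an exchange, and at most $2K+2$ in any other square that is not a block.
So some group does not occur in~$\sigma$, and its $b$ bits are constant on~$U_\sigma$.
With probability $1-2^{1-b}$, a random~$p$ agrees with one of these constants and disagrees with another.
There are only $O(1)$ squares, so (iv) follows.
\end{proof}

\subsection{Supplying the missing labels}

Let $F$ consist of $\alpha$, $\ol\alpha$ and all labels that do not occur in~$T_0$.

\begin{lemma}
\label{lem:rest}
There is a tile~$T_1$ with label set~$F$, poles $\alpha,\ol\alpha$, and at most $2^{n/2-\Omega(n)}$ sides.
\end{lemma}

\begin{proof}
Put $s:=(o,p)$ and $t:=(\ol o,\ol p)$.
The bits $z(x)$ are all~1 in~$s$ and all~0 in~$t$.
The bits $c_1,\dots,c_g$ of $z(y)$ are all~0 in~$s$ and all~1 in~$t$.
The labels whose cells lie outside the blocks are partitioned into the subcubes
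\[ C_0:=\{z(y)=0\}\quad\text{and}\quad C_j:=\{z(x)=0,\ c_j=1,\ c_{j+1}=\dots=c_g=0\},\quad j=1,\dots,g. \]
Let $s_0,t_0$ be the projections of $s,t$ to $C_*:=\{z(x)=z(y)=0\}$.
The projections of $s,t$ to~$C_0$ are $s,t_0$, and those to~$C_j$ are $s_0+c_j$ and $t_0+c_1+\dots+c_j$.

We build a decision tree on each of $C_0,\dots,C_g$.
In~$C_0$ we first query the bits of $z(x)$ until a~1 appears, so that $C_*$ is a node.
In every tree we then query the $O(1)$ outer bits that are not in $z(x)$ or $z(y)$.
Now the cells of each node lie in a single square~$\sigma$.
With $O(n)$ further queries we split off the cells $o$ and~$\ol o$.
They become leaves, and they are contained in~$F$ by Lemma~\ref{lem:main}~(i).
In every other node we use the tree from~(iii), restricted to the subcube from~(iv), so that the two bits defining this subcube are never queried.

Every leaf satisfies the condition of Lemma~\ref{lem:holes}.
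We obtain a tile for each set $F\cap C_j$.
The one for~$C_0$ has $\alpha$ on its left flank and $s_0$ on its right flank, and the one for~$C_g$ has $\ol\alpha$ on its right flank.
Glue the tiles for $C_1,\dots,C_g$ successively to the one for~$C_0$, using Lemma~\ref{lem:tiles} with $r=s_0$ and $c=c_j$.
The result has label set~$F$.
Both $\alpha$ and~$\ol\alpha$ are on its boundary, so we may take them as poles.

There are $n^{O(1)}$ leaves, each with at most $L2^m\leq 2^{n-\lambda}$ labels.
As $\lambda=\Omega(n)$, the bound on the number of sides follows.
\end{proof}

Place $T_0$ and $T_1$ side by side.
Join the two facing flanks through one point, and lead the other two flanks around the top and join them through a second point.
The two regions~$\alpha$ merge, and so do the two regions~$\ol\alpha$.
All other regions are only prolonged.
Every color becomes a simple closed curve and every label occurs exactly once, so we have an $n$-Venn diagram.

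\subsection{Straightening the bundles}

\begin{proof}[Proof of Theorem~\ref{thm:sides}]
Let $v_1,\dots,v_K$ be unit vectors along the $K$ lines, and let $P$ be the convex polygon given by $|\langle w,v_i\rangle|\leq\rho$ for all~$i$.
For large~$\rho$, all crossings lie inside~$P$, and each line leaves~$P$ through the interiors of the two sides perpendicular to it.
Thicken the lines to narrow bands.

There is a piecewise linear homeomorphism of the plane that maps each bundle onto the part of its band in~$P$, its curves $u=\text{const}$ onto parallel segments, and its two end caps affinely onto the adjacent pieces of the band of length~1.
Indeed, the bundles and the bands are thickenings of equivalent drawings.
Map each block affinely onto the intersection of its two bands.
Map the remaining squares of each bundle, each cut into two triangles on which $u$ is linear, onto consecutive pieces of the band.
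Then extend the map by the piecewise linear Schoenflies theorem, which says that a piecewise linear homeomorphism between two polygons extends to their interiors and to their exteriors~\cite{M}.
The map depends only on the layout, so it cuts every segment into $O(1)$ segments.
We apply it to our diagram.
The fine threads are now straight, but their curves still have corners where they enter the end caps.

Let $\eta>0$ be small.
In each of the $2K$ end caps, slide the half strip by~$\eta$ towards~$P$, and discard the part that enters~$P$.
Replace each fine thread by the segment between the new positions of its ends, and adjust the other inner curves near the boundary of the cap so that they stay connected.
For small~$\eta$ this does not change the combinatorial structure.
This is because no crossing or corner of a strip is that close to its axis, and because a fine thread is a segment on which there are only proper crossings of two curves.

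Finally, apply the map $w\mapsto\pi(w)+(\rho/\eta)(w-\pi(w))$, where $\pi(w)$ is the point of~$P$ nearest to~$w$.
This is a homeomorphism with $O(1)$ linear pieces.
A point of a wire that had height $f\geq\eta$ in a cap is now at distance $\rho+(\rho/\eta)(f-\eta)=(\rho/\eta)f$ from the middle of the band.
So the arc of each fine color along its bundle is an affine image of its uncut wire.

As $M2^{4b}\leq 2^{\lambda+m/2}=2^{n/2}/\sqrt q$, Lemma~\ref{lem:balanced} bounds the number of sides of this arc by
\[ (1+o(1))\,\frac{M2^{4b}}{4b}\leq(1+o(1))\,\frac{4K+2}{4\sqrt q}\cdot\frac{2^{n/2}}n. \]
Every inner color is fine for exactly one bundle.
All remaining parts of the diagram are negligible: the coarse runs have $O(M+n)$ sides, the outer curves and routes have $O(n2^\lambda)$, and $T_1$ is covered by Lemma~\ref{lem:rest}.
Each of these bounds is $2^{n/2-\Omega(n)}$.
Since $K\leq\sqrt{2q}+2$ and $\sqrt q\geq 2^a$, we obtain
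\[ \limsup_{n\to\infty}\ k(n)\,n\,2^{-n/2}\leq\sqrt2+3\cdot2^{-a}. \]
This holds for every~$a$, and together with~\eqref{eq:lower} it proves the theorem.
\end{proof}

\section{Proof of Theorems~\ref{thm:translates} and~\ref{thm:convex}}

Suppose that $n$ copies of a curve pass through a common point, each with a different point of the curve.
Then they can be modified independently near the common point.
So it suffices to find a Venn diagram that contains the rest of their arrangement as a substructure.

We write labels as subsets of $[n]:=\{1,\dots,n\}$.
An \defi{interval} is a set of consecutive elements, and a \defi{suffix} is a set $\{j,\dots,n\}$.
The empty set counts as both.

\begin{lemma}
\label{lem:intervals}
For $n\geq4$ there is a tile with poles $\{1,3\}$ and $[n]\setminus\{1,3\}$ whose labels are the subsets of~$[n]$ that are not intervals.
\end{lemma}

\begin{proof}
We construct tiles $A_n$, $B_n$, $E_n$ with these poles, whose labels are the non-intervals, the non-suffixes and the nonempty sets, respectively.
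The tile~$E_n$ comes from Lemma~\ref{lem:holes}, by querying the bits $3,\dots,n$.
The tile~$A_4$ consists of four disjoint arcs, with the labels $13,134,14,124,24$ from bottom to top.
In~$B_4$, the order of the arcs from bottom to top runs through
\[ 4321,\ 3421,\ 3241,\ 2341,\ 2314,\ 2134,\ 1234. \]
It starts with the five labels of~$A_4$, and the six crossings add $1,12,123,2,23,3$.

Now apply Lemma~\ref{lem:tiles} with $r=\{1,3\}$ and $c=n+1$, where $T'$ is~$B_n$ with $n+1$ added to all labels.
Taking $T=E_n$ gives~$B_{n+1}$, and taking $T=A_n$ gives~$A_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
Let $a_1,\dots,a_n$ be rational points, in this order, on a short arc of the unit circle~$C$.
The circles $C-a_i$ and $C-a_j$ meet in the origin and in $-a_i-a_j$.
A point $w$ with $0<|w|<2$ is inside $C-a_i$ if and only if the angle between $w$ and $-a_i$ is less than $\arccos(|w|/2)$.
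So the labels that occur are exactly the intervals.
Each occurs once, because inversion at the origin turns the circles into lines.
The sectors at the origin have the labels $\emptyset,[1],[2],\dots,[n]$, followed by the other suffixes.

We change the picture inside a tiny square~$D$ around the origin.
Let the curves 2 and~3 cross once more just before the origin, and once more just after it.
This creates two new regions $\{1,3\}$ and $[n]\setminus\{1,3\}$, which are opposite sectors at the origin.
Pull the origin apart into two points so that these sectors lie between them, insert the tile from Lemma~\ref{lem:intervals}, and join one flank to each of the two points.
Now every label occurs exactly once.
Let $\gamma_i$ be the new arc of color~$i$ in~$D$.

Obtain $C'$ from~$C$ by replacing its part in $D+a_i$ with $\gamma_i+a_i$, for every~$i$.
Then $C'-a_i$ meets~$D$ in~$\gamma_i$.
Its other modified parts are near the points $a_j-a_i$ with $j\neq i$.
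These points lie on no other circle, as $a_j\ne-a_l$ for all~$l$, so the modifications there have no effect if $D$ is small.
Hence the curves $C'-a_i$ form a Venn diagram.
Replacing the circular parts of~$C'$ by fine inscribed paths makes it a polygon.

To obtain a polyomino, we redraw~$C'$ with horizontal and vertical segments instead.
In~$D$, we redraw the plane graph formed by the arcs~$\gamma_i$, expanding every vertex of degree more than~4 into a small tree along which the curves overlap.
This preserves all regions.
Near $-a_i-a_j$, the two curves that cross are translates of the arcs $(C+a_i)\cap D$ and $(C+a_j)\cap D$ by the same vector.
We redraw these $n$ arcs in~$D$ so that any two still cross once, and change $C'$ near the points $-a_i$ accordingly.
Everywhere else the translates are disjoint, and we approximate~$C'$ by staircases.
All corners can be chosen rational, and scaling makes them and the vectors~$a_i$ integral.
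\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Take the reflected $n$-strip and ignore its axis.
Its left order is $(1,\dots,n)$ and its right order is $(2,\dots,n,1)$.
The order $(n,\dots,1)$ occurs in between: by induction, the order $(n,\dots,2)$ occurs in the second of the two glued strips, where wire~1 is last.
Let wire~1 climb back to the top at the right end, and identify the two ends.
This only prolongs the regions at the ends, so we get a simple Venn diagram on a cylinder in which two opposite orders occur.

Cut the cylinder at these two orders.
We can draw the two parts as graphs of smooth functions $\varphi_i^+$ and~$\varphi_i^-$ with transversal crossings, the second part read backwards, such that $\psi_i^\pm(t):=\varphi^\pm_i(t)-it$ vanishes for $|t|\geq1$.
Put $\delta:=\pi/(2n)$, and choose $H$ with $H\sin\delta>1+2\max_{i,\pm,t}|\psi_i^\pm(t)|$.
Define a smooth $2\pi$-periodic function~$f$ by setting, for $i\in[n]$,
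\[ f(\theta+i\pi/n):=\begin{cases}\psi_i^+(H\sin\theta)&\text{if }|\theta|\leq\delta,\\ \psi_i^-(H\sin\theta)&\text{if }|\theta-\pi|\leq\delta.\end{cases} \]
On these two intervals, the function $g_i(\theta):=f(\theta+i\pi/n)+iH\sin\theta$ equals $\varphi_i^\pm(H\sin\theta)$.
Elsewhere no two of the~$g_i$ meet, by the choice of~$H$.
So their graphs form our diagram on the cylinder.

For small $\varepsilon>0$, the curve with radius $1+\varepsilon f(\theta)$ in polar coordinates is strictly convex.
Rotate it by $-i\pi/n$ and translate it by $(0,\varepsilon iH)$.
The radius of this copy is $1+\varepsilon g_i(\theta)+O(\varepsilon^2)$, and the derivative of the error term is also $O(\varepsilon^2)$.
All crossings of the~$g_i$ are transversal and involve two curves, so for small~$\varepsilon$ the $n$ copies form a simple Venn diagram.
For the same reason, this remains true if we replace the curve by a sufficiently fine inscribed polygon.
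\end{proof}

\section{Open questions}

Can the constant $\sqrt2$ be attained by simple diagrams?
For fixed~$a$, our construction has only polynomially many points on more than two curves, and it would be natural to look for a version of Lemma~\ref{lem:holes} that avoids them.

Theorem~\ref{thm:sides} says nothing about small~$n$, and in particular it does not decide whether $k(8)=4$.

It would also be interesting to combine the two problems.
Are there Venn diagrams of $n$ congruent polygons with $O(2^{n/2}/n)$ sides?
Is there a simple Venn diagram of $n$ translates of one curve for every~$n$?

\end{document}
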